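\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\kH}{\mathscr{H}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ch}[1]{\nabla_{\mathrm{Ch},#1}}
\newcommand{\hm}[1]{{}_B\mathrm{Hom}(#1,B)}
\newcommand{\sw}[2]{{#1}_{\scriptscriptstyle{(#2)}}}

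\begin{document}

\title[Levi-Civita and Chern connections under cocycle deformation]
{A short proof of the Chern decomposition of the Levi-Civita connection
for cocycle deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L87, 81R60, 16T05}

\begin{abstract}
Bhowmick and Ghosh proved that the decomposition of a covariant Levi-Civita
connection into the Chern connections on $(1,0)$-forms and $(0,1)$-forms
survives any unitary cocycle deformation. We give a short proof under the same
hypotheses. We deform the tensor algebra of one-forms as a comodule
$\ast$-algebra and observe that the conjugate of a covariant linear map does not
depend on the cocycle. It follows that the deformed and the undeformed Chern
connections are the same linear maps.
\end{abstract}

\maketitle

\section{Introduction}

On a K\"ahler manifold, the Levi-Civita connection on complex one-forms is the
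direct sum of the Chern connections on $\Omega^{(1,0)}$ and $\Omega^{(0,1)}$.
Both sides of this equality make sense for a noncommutative differential
calculus. Complex structures were studied in \cite{BS,OB}, Chern connections
were constructed by Beggs and Majid in \cite{BMChern}, and Levi-Civita
connections are treated in their monograph \cite{BM}, whose conventions we
adopt. For the Heckenberger--Kolb calculi on the irreducible quantum flag
manifolds, the equality was established in \cite{BGKO}.

Let us describe the problem. Suppose that a Hopf $\ast$-algebra $A$ coacts on a
$\ast$-differential calculus which carries a covariant factorizable complex
structure and a real covariant metric pairing $\Omega^{(1,0)}$ with
$\Omega^{(0,1)}$. A unitary $2$-cocycle $\gamma$ on $A$ deforms all these data.
By \cite[Proposition 9.28]{BM}, it also deforms a covariant Levi-Civita
connection $\nabla$ to a Levi-Civita connection $\nabla_\gamma$. The main
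theorem of Bhowmick and Ghosh (\cite[Theorem 6.6]{BG}) is the implication
\begin{equation}\label{eq:intro}
\nabla=\Ch{\Omega^{(1,0)}}\oplus\Ch{\Omega^{(0,1)}}
\quad\Longrightarrow\quad
\nabla_\gamma=\Ch{\Omega^{(1,0)}_\gamma}\oplus\Ch{\Omega^{(0,1)}_\gamma}.
\end{equation}
They apply it to a class of classical K\"ahler manifolds and to the
Heckenberger--Kolb calculi.

The obstacle in proving \eqref{eq:intro} is that $\gamma$ changes the
involution, which enters the definition of a Chern connection. In \cite{BG},
this is handled by constructing two comparison isomorphisms, one for conjugate
bimodules and one for modules of homomorphisms. Hermitian metrics, holomorphic
structures and conjugate connections are then deformed one after another, and
separate computations compare the results with the structures of the deformed
calculus.

The purpose of this article is to show that these steps can be avoided. We make
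two observations.
\begin{enumerate}
\item The tensor algebra $T$ of $\Omega^1$ is itself a comodule $\ast$-algebra,
and its deformation is the tensor algebra of $\Omega^1_\gamma$. Thus the metric,
the connections and their deformed versions all live on one vector space, and
the reality of the deformed metric requires no computation.
\item Although the involution changes, \emph{the conjugate
$\ast\circ f\circ\ast$ of a covariant linear map $f$ does not}
(Lemma \ref{lem:conj}).
\end{enumerate}
The Chern connection on $\Omega^{(1,0)}$ is characterized by two equations in
which the involution occurs only through the conjugate of the connection. Hence
the deformed equations have the same covariant solution as the undeformed ones,
and \eqref{eq:intro} follows.

Transporting connections along the twisting functor is a standard method, for
which we refer to \cite{BMtwist}, \cite{AS} and \cite{BM}. The involution on a
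tensor algebra is standard too (see \cite{TS}), and the deformed involution is
taken from \cite{DS}. The second observation is an elementary counterpart of the
naturality condition for the bar functors of \cite{BMbar}. It is shown in
\cite[Appendix B]{BG} that twisting is such a functor, but that theorem is not
used in their proof. Our contribution is to derive \eqref{eq:intro} directly
from the two observations. No result of \cite{BG} is used.

The article is organized as follows. Section \ref{sec:prelim} contains the
definitions, and Section \ref{sec:twist} proves the two observations. Chern
connections are treated in Section \ref{sec:chern} and the main theorem in
Section \ref{sec:main}. The known fact that the deformed involution is an
antimultiplicative involution is needed even to state \eqref{eq:intro}. We
include its proof in Appendix \ref{app}, so that all the cocycle computations
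involving the involution are on the page.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$. We fix a Hopf $\ast$-algebra $A$ with counit
$\epsilon$ and antipode $S$, so that $S(a)^\ast=S^{-1}(a^\ast)$. Coproducts and
left coactions are written as $\sw{a}{1}\ot\sw{a}{2}$ and
$\delta(x)=\sw{x}{-1}\ot\sw{x}{0}$. A linear map is \emph{covariant} if it
intertwines the coactions. A \emph{comodule $\ast$-algebra} is a comodule
algebra with a $\ast$-structure such that
$\delta(r^\ast)=\sw{r}{-1}^\ast\ot\sw{r}{0}^\ast$. In a \emph{graded} comodule
$\ast$-algebra, the homogeneous components are $\ast$-closed subcomodules and
antimultiplicativity is replaced by the rule
$(rs)^\ast=(-1)^{kl}s^\ast r^\ast$ for $r,s$ of degrees $k,l$.

We also fix a comodule $\ast$-algebra $B$. Let $\cC$ be the category of relative
Hopf modules, that is, $B$-bimodules which are left $A$-comodules with covariant
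action maps. Its morphisms are the covariant bimodule maps and its tensor
product is $\ot_B$. We identify $B\ot_BM$ and $M\ot_BB$ with $M$.

\subsection{Differential calculi and metrics}

A \emph{covariant $\ast$-differential calculus} on $B$ is a graded comodule
$\ast$-algebra $(\Omega^\bullet,\wedge)$ with $\Omega^0=B$, together with a
covariant differential $d$ which satisfies the graded Leibniz rule and commutes
with $\ast$, such that $B$ and $dB$ generate $\Omega^\bullet$. The tensor algebra
\[
T=\bigoplus_{k\geq0}T^k,\qquad T^0=B,\qquad
T^k=\Omega^1\ot_B\cdots\ot_B\Omega^1\quad(k\text{ factors}),
\]
is a comodule $\ast$-algebra, without signs, for the involution $\dagger$ which
agrees with $\ast$ on $B$ and satisfies
$(x_1\ot_B\cdots\ot_Bx_k)^\dagger=x_k^\ast\ot_B\cdots\ot_Bx_1^\ast$.

\begin{definition}
A \emph{covariant metric} $(g,\ev)$ consists of a coinvariant element $g\in T^2$
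and a morphism $\ev:T^2\to B$ such that
\begin{equation}\label{eq:metric}
(\ev\ot_B\id)(x\ot_Bg)=x=(\id\ot_B\ev)(g\ot_Bx)\qquad(x\in\Omega^1).
\end{equation}
It is \emph{real} if $g^\dagger=g$. We also write $(x,z)$ for $\ev(x\ot_Bz)$.
\end{definition}

\subsection{Connections}

A \emph{connection} on a bimodule $M$ is a linear map
$\nabla:M\to\Omega^1\ot_BM$ such that
\begin{equation}\label{eq:left}
\nabla(bx)=db\ot_Bx+b\nabla x\qquad(b\in B,\ x\in M).
\end{equation}
A connection on $\Omega^1$ is a \emph{bimodule connection} if there is a
bimodule map $\sigma:T^2\to T^2$ with
\begin{equation}\label{eq:right}
\nabla(xb)=(\nabla x)b+\sigma(x\ot_Bdb).
\end{equation}
Since the tensors $x\ot_Bdb$ span $T^2$, this equation determines $\sigma$, and
it shows that $\sigma$ is covariant whenever $\nabla$ is. A bimodule connection
induces a connection $D:T^2\to T^3$ by
\begin{equation}\label{eq:tensor}
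D(x\ot_By)=\nabla x\ot_By+(\sigma\ot_B\id)(x\ot_B\nabla y).
\end{equation}

\begin{definition}(\cite[Definition 8.3]{BM})
A \emph{Levi-Civita connection} for $(g,\ev)$ is a bimodule connection $\nabla$
on $\Omega^1$ such that $\wedge\circ\nabla=d$ and $Dg=0$.
\end{definition}

\subsection{Complex structures and Chern connections}\label{sub:chern}

A \emph{covariant complex structure} is an algebra bigrading of $\Omega^\bullet$
by subcomodules $\Omega^{(p,q)}$, where $p,q\geq0$, such that
\[
\Omega^k=\bigoplus_{p+q=k}\Omega^{(p,q)},\qquad
(\Omega^{(p,q)})^\ast=\Omega^{(q,p)},\qquad
d\Omega^{(p,q)}\subseteq\Omega^{(p+1,q)}\oplus\Omega^{(p,q+1)}.
\]
We write $\pi^{p,q}$ for the projections and $\partial,\dbar$ for the two
components of $d$. The complex structure is \emph{factorizable} if $\wedge$ maps
both $\Omega^{(0,q)}\ot_B\Omega^{(p,0)}$ and $\Omega^{(p,0)}\ot_B\Omega^{(0,q)}$
bijectively onto $\Omega^{(p,q)}$ for all $p,q$. Interchanging $p$ and $q$ gives
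the \emph{opposite} complex structure.

From now on, we fix a covariant factorizable complex structure and put
\[
\cE=\Omega^{(1,0)},\qquad\cF=\Omega^{(0,1)}.
\]
We also fix a real covariant metric $(g,\ev)$ such that
\begin{equation}\label{eq:type}
\ev\text{ vanishes on }\cE\ot_B\cE\text{ and on }\cF\ot_B\cF.
\end{equation}

Let $\theta:\Omega^{(1,1)}\to\cF\ot_B\cE$ be the inverse of $\wedge$. Then
$\dbar_\cE:=\theta\circ\dbar$ is a holomorphic structure on $\cE$, that is, a
flat $\dbar$-connection (\cite[Proposition 6.1]{BS}).

By \eqref{eq:metric}, $\Omega^1$ and its summands $\cE,\cF$ are finitely
generated projective left modules. The formula
$\kH_g(\overline y)(x)=\langle x,\overline y\rangle:=(x,y^\ast)$ defines a
covariant Hermitian metric on $\Omega^1$. This means that $\kH_g$ is an
isomorphism from the conjugate bimodule $\overline{\Omega^1}$ onto
$\hm{\Omega^1}$ and that
$\langle x,\overline y\rangle^\ast=\langle y,\overline x\rangle$
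(\cite[Section 8.4]{BM}, \cite[Proposition 4.3]{BGKO}). By \eqref{eq:type},
$\kH_g$ maps $\overline\cE$ into the summand $\hm{\cE}$ and $\overline\cF$ into
the summand $\hm{\cF}$. As $\kH_g$ is bijective, it restricts to Hermitian
metrics on $\cE$ and $\cF$.

By \cite[Theorem 8.53]{BM}, there is exactly one connection on $\cE$ which has
$(0,1)$-part $\dbar_\cE$ and is compatible with this Hermitian metric. It is the
\emph{Chern connection} $\Ch{\cE}$. If $\nabla y=\sum_i\omega_i\ot_By_i$, then
compatibility is the equation
\[
d\langle x,\overline y\rangle
=(\id\ot_B\langle~,~\rangle)(\nabla x\ot_B\overline y)
+\sum_i\langle x,\overline{y_i}\rangle\,\omega_i^\ast\qquad(x,y\in\cE).
\]
We remove the conjugate bimodule from this equation by substituting
$z=y^\ast\in\cF$ and setting
\[
\nabla^\dagger z:=(\nabla z^\ast)^\dagger=\sum_iy_i^\ast\ot_B\omega_i^\ast.
\]
Thus \emph{a connection $\nabla$ on $\cE$ equals $\Ch{\cE}$ if and only if}
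\begin{align}
(\pi^{0,1}\ot_B\id)\circ\nabla&=\theta\circ\dbar,\label{eq:C1}\\
d\,\ev(x\ot_Bz)&=(\id\ot_B\ev)(\nabla x\ot_Bz)
+(\ev\ot_B\id)(x\ot_B\nabla^\dagger z)\qquad(x\in\cE,\ z\in\cF).\label{eq:C2}
\end{align}
The Chern connection $\Ch{\cF}$ is defined in the same way from the opposite
complex structure.

\section{Cocycle deformation of modules, involutions and calculi}
\label{sec:twist}

A \emph{$2$-cocycle} on $A$ is a bilinear form $\gamma$ which has a convolution
inverse $\bg$ and satisfies $\gamma(a,1)=\epsilon(a)=\gamma(1,a)$ and
\begin{equation}\label{eq:cocycle}
\gamma(\sw a1,\sw b1)\,\gamma(\sw a2\sw b2,c)
=\gamma(\sw b1,\sw c1)\,\gamma(a,\sw b2\sw c2).
\end{equation}
It is \emph{unitary} if $\overline{\gamma(a,b)}=\bg(S(a)^\ast,S(b)^\ast)$. We
fix a unitary $2$-cocycle $\gamma$.

\subsection{Twisting relative Hopf modules}

We recall the standard twisting construction (\cite[Section 2.3]{Majid},
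\cite[Section 2]{ABPS}). The Hopf algebra $A_\gamma$ is the coalgebra $A$ with
the product $\gamma(\sw a1,\sw b1)\sw a2\sw b2\,\bg(\sw a3,\sw b3)$. In
particular, $A$ and $A_\gamma$ have the same comodules and the same covariant
maps. An $A$-comodule algebra $R$ becomes an $A_\gamma$-comodule algebra
$R_\gamma$ under
\[
r\cdot_\gamma s=\gamma(\sw r{-1},\sw s{-1})\,\sw r0\sw s0.
\]
The same formula turns an object $M$ of $\cC$ into an object
$\Gamma(M)=M_\gamma$ of the category $\cC_\gamma$ of relative Hopf modules over
$(A_\gamma,B_\gamma)$. The functor $\Gamma$ leaves underlying comodules and
linear maps unchanged. It is a monoidal equivalence, with structure isomorphisms
\[
\varphi:M_\gamma\ot_{B_\gamma}N_\gamma\to(M\ot_BN)_\gamma,\qquad
\varphi(m\ot_{B_\gamma}n)=m\ot_\gamma n
:=\gamma(\sw m{-1},\sw n{-1})\,\sw m0\ot_B\sw n0 .
\]

\emph{We shall always identify $M_\gamma\ot_{B_\gamma}N_\gamma$ with the vector
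space $M\ot_BN$ by means of $\varphi$.} Since $\Gamma$ is monoidal, this is
unambiguous for multiple tensor products. Since $\varphi$ is natural,
$f\ot_{B_\gamma}h$ and $f\ot_Bh$ are the same linear map for morphisms $f,h$.
The deformations $\varphi^{-1}\circ\Gamma(\nabla)$, $\varphi^{-1}(g)$,
$\Gamma(\ev)\circ\varphi$ and $\Gamma(\wedge)\circ\varphi$ are now just
$\nabla$, $g$, $\ev$ and $\wedge$. What changes is the meaning of an elementary
tensor, and the next lemma takes care of this.

\begin{lem}\label{lem:transport}
Let $X,Y$ be comodules and $W$ a vector space. For finitely many $j$, let
$M_j,N_j$ be objects of $\cC$, let $f_j:X\to M_j$ and $h_j:Y\to N_j$ be
covariant linear maps, and let $L_j:M_j\ot_BN_j\to W$ be linear. Then the
identity
\[
\sum_jL_j\big(f_j(x)\ot_Bh_j(y)\big)=0\qquad(x\in X,\ y\in Y)
\]
is equivalent to the identity obtained by replacing $\ot_B$ with $\ot_\gamma$.
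\end{lem}

\begin{proof}
Denote the two left hand sides by $\Phi$ and $\Phi_\gamma$. By covariance,
$\Phi_\gamma(x,y)=\gamma(\sw x{-1},\sw y{-1})\Phi(\sw x0,\sw y0)$, and hence
$\Phi(x,y)=\bg(\sw x{-1},\sw y{-1})\Phi_\gamma(\sw x0,\sw y0)$.
\end{proof}

The lemma covers module actions and wedge products, since
$b\cdot_\gamma m=b\ot_\gamma m$, $m\cdot_\gamma b=m\ot_\gamma b$ and
$\omega\wedge_\gamma\eta=\wedge(\omega\ot_\gamma\eta)$. In particular, it
applies to each of \eqref{eq:left}, \eqref{eq:right} and \eqref{eq:tensor} when
$\nabla$ is covariant.

\subsection{Twisting involutions}

Define linear functionals on $A$ by
\[
V(a)=\gamma(S^{-1}\sw a2,\sw a1),\qquad\bar V(a)=\bg(\sw a2,S^{-1}\sw a1).
\]
Then $A_\gamma$ is a Hopf $\ast$-algebra for
$a^{\ast_\gamma}=\bar V(\sw a1^\ast)\sw a2^\ast V(\sw a3^\ast)$
(\cite[Section 4.2]{DS}). The following is the version for left comodules of a
result from the same source. Its proof is given in Appendix \ref{app}.

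\begin{prop}\label{prop:star}
If $R$ is a (graded) $A$-comodule $\ast$-algebra, then $R_\gamma$ is a (graded)
$A_\gamma$-comodule $\ast$-algebra for the involution
$r^{\ast_\gamma}=\bar V(\sw r{-1}^\ast)\,\sw r0^\ast$.
\end{prop}

The next lemma is the key step of our proof.

\begin{lem}\label{lem:conj}
Let $R$ be as above, $X\subseteq R$ a subcomodule and $f:X\to R$ a covariant
linear map. Then $X^{\ast_\gamma}=X^\ast$ and
\[
f(r^{\ast_\gamma})^{\ast_\gamma}=f(r^\ast)^\ast\qquad(r\in X^\ast).
\]
\end{lem}

\begin{proof}
The operator $u(r)=\bar V(\sw r{-1})\sw r0$ preserves subcomodules and commutes
with covariant maps, and $r^{\ast_\gamma}=u(r^\ast)$. So the involution
$\ast_\gamma$ maps the subcomodules $X$ and $X^\ast$ into each other, and
therefore onto each other. Moreover,
\[
f(r^{\ast_\gamma})=f(u(r^\ast))=u(f(r^\ast))=\big(f(r^\ast)^\ast\big)^{\ast_\gamma}.
\]
Now apply $\ast_\gamma$.
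\end{proof}

\subsection{Twisting calculi and metrics}\label{sub:tensor}

Let us apply Proposition \ref{prop:star} to $\Omega^\bullet$ and to $T$. The
product of $T_\gamma$ is $\ot_\gamma$, so $T_\gamma$ is the tensor algebra of
$\Omega^1_\gamma$ over $B_\gamma$. Its involution $\dagger_\gamma$ is
antimultiplicative and agrees with $\ast_\gamma$ in degrees $0$ and $1$. Hence
\[
(x\ot_\gamma y)^{\dagger_\gamma}=y^{\ast_\gamma}\ot_\gamma x^{\ast_\gamma}
\qquad(x,y\in\Omega^1).
\]
In other words, \emph{the twist of $\dagger$ is the operation $\dagger$ of the
twisted one-forms.}

\begin{prop}\label{prop:data}
The triple $(\Omega^\bullet_\gamma,\wedge_\gamma,d)$ is an $A_\gamma$-covariant
$\ast$-differential calculus on $B_\gamma$, and the subspaces $\Omega^{(p,q)}$
form a covariant factorizable complex structure on it. The pair $(g,\ev)$ is a
real covariant metric for this calculus and satisfies \eqref{eq:type}.
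\end{prop}

\begin{proof}
The Leibniz rule follows from Lemma \ref{lem:transport}. For subcomodules
$X,Y\subseteq\Omega^\bullet$, the sets $X\wedge Y$ and $X\wedge_\gamma Y$ have
the same span, because each product is obtained from the other by inserting
$\gamma$ or $\bg$. So $B$ and $dB$ generate $\Omega^\bullet_\gamma$, and the
bigrading is an algebra bigrading. By Lemma \ref{lem:conj}, $d$ commutes with
$\ast_\gamma$ and $(\Omega^{(p,q)})^{\ast_\gamma}=\Omega^{(q,p)}$.
Factorizability and \eqref{eq:type} are statements about restrictions of the
linear maps $\wedge$ and $\ev$ to subspaces, and neither the maps nor the
subspaces have changed.

As $g$ is coinvariant, $x\ot_\gamma g=x\ot_Bg$ and $g\ot_\gamma x=g\ot_Bx$, so
\eqref{eq:metric} is unchanged. For the same reason,
$g^{\dagger_\gamma}=\bar V(1)\,g^\dagger=g$.
\end{proof}

\section{Chern connections on twisted one-forms}\label{sec:chern}

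By Proposition \ref{prop:data}, Subsection \ref{sub:chern} applies to the
deformed calculus and provides Chern connections $\Ch{\cE_\gamma}$ and
$\Ch{\cF_\gamma}$.

\begin{theorem}\label{thm:chern}
A covariant linear map $\nabla:\cE\to\Omega^1\ot_B\cE$ equals $\Ch{\cE}$ if and
only if it equals $\Ch{\cE_\gamma}$. The same holds for $\cF$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transport}, $\nabla$ is a connection on $\cE$ if and only if
it is a connection on $\cE_\gamma$. Equation \eqref{eq:C1} is the same for both
calculi, since $\pi^{0,1}\ot_B\id$, $\theta$ and $\dbar$ are unchanged.

The map $\nabla^\dagger:\cF\to T^2$ is covariant, being the conjugate of a
covariant map. By Lemma \ref{lem:conj} with $R=T$,
\[
(\nabla z^{\ast_\gamma})^{\dagger_\gamma}=(\nabla z^\ast)^\dagger
=\nabla^\dagger z\qquad(z\in\cF).
\]
So, by Subsection \ref{sub:tensor}, the deformed calculus has the same map
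$\nabla^\dagger$. Consequently, its version of \eqref{eq:C2} is
\[
d\,\ev(x\ot_\gamma z)=(\id\ot_B\ev)(\nabla x\ot_\gamma z)
+(\ev\ot_B\id)(x\ot_\gamma\nabla^\dagger z),
\]
which is equivalent to \eqref{eq:C2} by Lemma \ref{lem:transport}. For $\cF$, we
pass to the opposite complex structure.
\end{proof}

\begin{remark}
These are the Chern connections considered in \cite{BG}. The holomorphic
structure on $\cE_\gamma$ used there is $\varphi^{-1}\circ\Gamma(\dbar_\cE)$,
which is our $\theta\circ\dbar$. The Hermitian metric there is the one
associated with the deformed metric, as it is here. Explicitly, it is
\[
\ev(x\ot_\gamma y^{\ast_\gamma})
=\bar V(\sw y{-2}^\ast)\,\gamma(\sw x{-1},\sw y{-1}^\ast)\,
\langle\sw x0,\overline{\sw y0}\rangle,
\]
which is also the formula for the deformation of $\kH_g$ in
\cite[Section 4]{BG}. The same applies to $\cF_\gamma$.
\end{remark}

\section{The Levi-Civita connection and the main theorem}\label{sec:main}

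The following result is due to Beggs and Majid (\cite[Proposition 9.28]{BM}). We
include the proof, which is immediate in our notation.

\begin{prop}\label{prop:LC}
A covariant linear map $\nabla:\Omega^1\to T^2$ is a Levi-Civita connection for
$(g,\ev)$ on $\Omega^\bullet$ if and only if it is one on
$\Omega^\bullet_\gamma$.
\end{prop}

\begin{proof}
If $\nabla$ is a bimodule connection for either calculus, then its map $\sigma$
is covariant, and hence is a morphism in both $\cC$ and $\cC_\gamma$. Applying
Lemma \ref{lem:transport} to \eqref{eq:left} and \eqref{eq:right}, we see that
$\nabla$ is a bimodule connection for the other calculus, with the same
$\sigma$. Applying it to \eqref{eq:tensor}, we see that the induced linear map
$D$ is the same. So the equations $\wedge\circ\nabla=d$ and $Dg=0$ are identical
for the two calculi.
\end{proof}

We can now prove the theorem of Bhowmick and Ghosh. In its statement, we restore
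the isomorphism $\varphi$.

\begin{theorem}[{\cite[Theorem 6.6]{BG}}]\label{thm:main}
Consider an $A$-covariant $\ast$-differential calculus on $B$ with a covariant
factorizable complex structure and a real covariant metric $(g,\ev)$ satisfying
\eqref{eq:type}. Suppose that the metric has a unique covariant Levi-Civita
connection $\nabla$, and that
\[
\nabla=\Ch{\Omega^{(1,0)}}\oplus\Ch{\Omega^{(0,1)}}.
\]
Then for every unitary $2$-cocycle $\gamma$ on $A$, the map
$\nabla_\gamma=\varphi^{-1}\circ\Gamma(\nabla)$ is the unique
$A_\gamma$-covariant Levi-Civita connection for the deformed metric
$(\varphi^{-1}(g),\Gamma(\ev)\circ\varphi)$, and
\[
\nabla_\gamma=\Ch{\Omega^{(1,0)}_\gamma}\oplus\Ch{\Omega^{(0,1)}_\gamma}.
\]
\end{theorem}

\begin{proof}
Under our identifications, $\nabla_\gamma=\nabla$. By Proposition \ref{prop:LC},
the two calculi have the same covariant Levi-Civita connections, which gives
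existence and uniqueness. The restrictions of $\nabla$ to $\cE$ and $\cF$ are
covariant and equal $\Ch{\cE}$ and $\Ch{\cF}$. By Theorem \ref{thm:chern}, they
equal $\Ch{\cE_\gamma}$ and $\Ch{\cF_\gamma}$.
\end{proof}

\begin{remark}
Uniqueness plays no role in the second assertion, and Theorem \ref{thm:chern} is
an equivalence. Thus any covariant connection on $\Omega^1$ is the sum of the
two Chern connections if and only if its deformation is.
\end{remark}

\appendix
\section{The twisted involution}\label{app}

Here we prove Proposition \ref{prop:star}. The result is not new, and
\eqref{eq:V} below is a form of a familiar identity for Drinfeld twists (see
\cite[Section 2.3]{Majid}). We omit the brackets around Sweedler indices.

\begin{proof}[Proof of Proposition \ref{prop:star}]
In the graded case, multiplying $\ast$ by $(-1)^{k(k-1)/2}$ in degree $k$
removes the signs from the product rule and commutes with twisting. So it is
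enough to treat the ungraded case. Rearranging \eqref{eq:cocycle} in the
convolution algebra of $A^{\ot3}$ gives
\begin{align}
\gamma(a_1b_1,c_1)\,\bg(a_2,b_2c_2)&=\bg(a,b_1)\,\gamma(b_2,c),\label{eq:A1}\\
\bg(a_1b_1,c)\,\bg(a_2,b_2)&=\bg(a,b_1c_1)\,\bg(b_2,c_2).\label{eq:A2}
\end{align}

Evaluating \eqref{eq:A1} on $h_3\ot S^{-1}h_2\ot h_1$, we get
$\epsilon(h)=V(h_1)\bar V(h_2)$. Unitarity gives
$\overline{V(h^\ast)}=\bar V(h)$, and so $\overline{\bar V(h^\ast)}=V(h)$.
Therefore
\[
(r^{\ast_\gamma})^{\ast_\gamma}=V(r_{-2})\bar V(r_{-1})\,r_0=r,\qquad
r_{-1}^{\ast_\gamma}\ot r_0^{\ast_\gamma}
=\bar V(r_{-2}^\ast)\,r_{-1}^\ast\ot r_0^\ast=\delta(r^{\ast_\gamma}).
\]

It remains to show that $\ast_\gamma$ reverses products. Two applications of
\eqref{eq:A2} give
\[
\bg(a_1b_1,c_1e_1)\,\bg(c_2,e_2)\,\bg(a_2,b_2)
=\bg(a_1b_1c_1,e)\,\bg(a_2,b_2c_2)\,\bg(b_3,c_3).
\]
We evaluate this on $a\ot b\ot c\ot e=x_2\ot y_2\ot S^{-1}y_1\ot S^{-1}x_1$. On
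the right, the products $b_1c_1$ and $b_2c_2$ collapse by the antipode axiom,
and we obtain
\[
\bg(S^{-1}y_1,S^{-1}x_1)\,\bar V(x_2y_2)\,\bg(x_3,y_3)=\bar V(x)\,\bar V(y).
\]
Convolution with $\gamma$ on the right yields
\begin{equation}\label{eq:V}
\bg(S^{-1}y_1,S^{-1}x_1)\,\bar V(x_2y_2)
=\bar V(x_1)\,\bar V(y_1)\,\gamma(x_2,y_2).
\end{equation}
Using unitarity, and then \eqref{eq:V} with $x=s_{-1}^\ast$ and
$y=r_{-1}^\ast$, we conclude that
\begin{align*}
(r\cdot_\gamma s)^{\ast_\gamma}
&=\bg\big(S^{-1}(r_{-2}^\ast),S^{-1}(s_{-2}^\ast)\big)\,
\bar V(s_{-1}^\ast r_{-1}^\ast)\,s_0^\ast r_0^\ast\\
&=\bar V(s_{-2}^\ast)\,\bar V(r_{-2}^\ast)\,
\gamma(s_{-1}^\ast,r_{-1}^\ast)\,s_0^\ast r_0^\ast
=s^{\ast_\gamma}\cdot_\gamma r^{\ast_\gamma}.\qedhere
\end{align*}
\end{proof}

\end{document}
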